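# One corrugation classifies totally real surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Januszkiewicz classified the totally real immersions of a closed surface in an almost complex surface by reducing the problem to Gromov's h-principle. We prove their theorem directly. After a general position argument, a single explicit figure-eight corrugation along the level curves of a Morse function produces the required immersion or homotopy. We also give short proofs of their classification for simply connected targets and of their realization theorem for embeddings.

## 1. Introduction

Let $\Sigma$ be a closed connected surface, possibly nonorientable. Let $M$ be a connected almost complex manifold of real dimension 4, possibly noncompact. Maps and homotopies between manifolds are taken to be smooth.

Put $K=\Lambda^2_{\mathbb C}TM$. The *Jacobian* of $f:\Sigma\to M$ is the real-linear bundle map
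$$\operatorname{Jac}f:\Lambda^2T\Sigma\to f^*K,\qquad X\wedge Y\mapsto df(X)\wedge df(Y).$$
The map $f$ is a *totally real immersion* exactly when $\operatorname{Jac}f$ vanishes nowhere. Two totally real immersions are *equivalent* if they are homotopic through totally real immersions.

Let $\pi:E\to M$ be the circle bundle of real lines in $K$. Let $\lambda$ be the tautological real line bundle over $E$, and put $\mathfrak w_1=w_1(\lambda)$. If $f$ is totally real, the image of $\operatorname{Jac}f$ defines a map $\Theta_f:\Sigma\to E$. Its homotopy class is the *Maslov invariant* of $f$.

**Theorem 1** ([DJ, Theorem 2.1]). *The Maslov invariant is a bijection from the set of equivalence classes of totally real immersions $\Sigma\to M$ onto the set of homotopy classes of maps $\Theta:\Sigma\to E$ such that*
$$\Theta^*\mathfrak w_1=w_1(\Sigma).\tag{1}$$

### Previous proofs

The proof in [DJ] reduces the theorem to Gromov's h-principle for totally real immersions [G, p. 192], including its one-parameter form. All the geometric work is in that principle, which is proved by convex integration [G, EM].

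The most economical version of convex integration that I know is Theillière's corrugation process [T], which is also the one formalized in [MDN]. It gives an explicit formula for each step in the totally real case. One must still proceed chart by chart and direction by direction, and at each step fit a family of loops to the current formal solution and update that solution.

For surfaces there is also the cancellation theorem for complex points of Eliashberg–Harlamov and Forstnerič [EH, F]. It produces totally real surfaces, but does not itself give homotopies between them. Its recent three-dimensional analogue [SS] again relies on the h-principle.

### What is new

The statements in this paper are known; the contribution is the proofs. Sections 2 and 3 prove Theorem 1 in full, with no h-principle, no cancellation theorem and no iteration. Three observations make this possible.

1. Only the Jacobian has to be prescribed. No formal differential over $\Sigma$ is needed.
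2. A generic map to a 4-manifold immerses the level curves of a given Morse function, even in a one-parameter family. So one global corrugation suffices.
3. The velocity of a figure-eight curve misses a ray. So the corrugation can be switched off by an ordinary cutoff function, and one inequality gives both total reality and the Maslov invariant.

The figure-eight corrugation is Thurston's [L]. The coordinate-free way of writing a corrugation with the exponential map is taken from [T]. Beyond calculus and basic facts on bundles, the proof uses the existence of a Morse function and the easy case of Sard's theorem.

Sections 4 and 5 are not needed for Theorem 1. Section 4 proves [DJ, Theorem 2.2], and hence its special case [DJ, Theorem 2.16]. Section 5 uses the same corrugation to prove the embedding theorem [DJ, Theorem 2.17], whose original proof rests on constructions that fill most of that paper.

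## 2. The corrugation

A *pair* $(f,\sigma)$ consists of a map $f:\Sigma\to M$ and a nowhere vanishing real-linear bundle map $\sigma:\Lambda^2T\Sigma\to f^*K$. A homotopy of pairs may move both $f$ and $\sigma$.

Fix a complete Hermitian metric on $M$ and a complex connection on $K$. Whenever we replace $f$ by $\exp_f\xi$, where $\xi$ is a vector field along $f$, we carry $\sigma$ along by parallel transport and keep its name. This preserves the homotopy class of the pair.

Let $P$ be a point or $[0,1]$, and let $(f_t,\sigma_t)_{t\in P}$ be a family of pairs. We often omit $t$, and $d$ always differentiates along $\Sigma$. Define $u:\Sigma\times P\to\mathbb C$ and an open set $G\subset\Sigma\times P$ by
$$\operatorname{Jac}f=u\,\sigma,\qquad G=\{\operatorname{Re}u>|\operatorname{Im}u|\}.$$
Let $\phi:\Sigma\to\mathbb R$ be a Morse function, and let $C$ be its finite set of critical points.

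**Lemma 2.** *Let $B\subset\Sigma\times P$ be closed, and suppose that*

*(a) $C\times P\subset B\subset G$;*

*(b) at every point of $\Sigma\setminus C$, each $df_t$ is nonzero on the line $\ker d\phi$.*

*Then there is a family of totally real immersions $g_t$, with $g=f$ near $B$, such that each pair $(g_t,\operatorname{Jac}g_t)$ is homotopic to $(f_t,\sigma_t)$.*

*Proof.* Off $C$, take a local frame $X,Y$ with $d\phi(X)=0$ and $d\phi(Y)=1$. By (b), there is a unique vector $v$, Hermitian-orthogonal to $df(X)$, such that
$$df(X)\wedge v=\sigma(X\wedge Y).$$
Any other such frame has the form $aX,\ Y+bX$ and gives the same $v$. So $v$ is a smooth vector field along $f$ over $(\Sigma\setminus C)\times P$.

Choose a smooth function $s\ge0$ on $\Sigma\times P$ that vanishes near $B$ and satisfies
$$s+\operatorname{Re}u-|\operatorname{Im}u|>0\quad\text{everywhere}.$$
A large multiple of a cutoff function equal to 0 near $B$ and to 1 off $G$ will do. For large $N$, put
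$$\boxed{\;g=\exp_f\Big(\frac sN\,\gamma(N\phi)\,v\Big),\qquad \gamma(\theta)=\tfrac12\sin2\theta-2i\cos\theta.\;}$$
This is smooth, and it equals $f$ off $\operatorname{supp}s$.

The vector field in parentheses is $O(1/N)$. So is every term of its derivative, except the one in which $\gamma(N\phi)$ is differentiated. Hence, in local coordinates and uniformly on $\operatorname{supp}s$,
$$g=f+O(1/N),\qquad dg=df+s\,\gamma'(N\phi)\,v\,d\phi+O(1/N).\tag{2}$$
Evaluating $dg$ on $X$ and $Y$ and taking the wedge product gives
$$\operatorname{Jac}g=\big(u+s\,\gamma'(N\phi)+O(1/N)\big)\,\sigma .$$

Let $\ell(z)=\operatorname{Re}z+|\operatorname{Im}z|$. Since $\gamma'(\theta)=\cos2\theta+2i\sin\theta$, we have
$$\ell(\gamma'(\theta))=1-2\sin^2\theta+2|\sin\theta|\ge1 .$$
Therefore
$$\ell\big(u+s\gamma'(N\phi)\big)\ge s+\operatorname{Re}u-|\operatorname{Im}u| .$$
The right side has a positive minimum, independent of $N$. So for large $N$ the ratio $\operatorname{Jac}g/\sigma$ has $\ell>0$, and thus takes no value in $(-\infty,0]$. It follows that $g$ is totally real, and that the straight-line homotopy from $\operatorname{Jac}g$ to $\sigma$ vanishes nowhere. ∎

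## 3. Proof of Theorem 1

**Step 1: reduction to pairs.** Real line bundles are classified by $w_1$. So (1) says that $\Lambda^2T\Sigma\cong\Theta^*\lambda$, that is, $\Theta$ is the image of $\sigma$ for some pair $(\pi\circ\Theta,\sigma)$. In particular, $\Theta_f$ satisfies (1). Its homotopy class clearly depends only on the equivalence class of $f$.

Next, let $f_0,f_1$ be totally real, let $\Theta_t$ be a homotopy from $\Theta_{f_0}$ to $\Theta_{f_1}$, and put $f_t=\pi\circ\Theta_t$. Extend $\operatorname{Jac}f_0$ to a family of isomorphisms $\sigma'_t:\Lambda^2T\Sigma\to\Theta_t^*\lambda$. The ratio $\sigma'_1/\operatorname{Jac}f_1$ is real and nowhere zero, so it equals $e^\psi$ for a smooth $\psi:\Sigma\to\mathbb C$. The pairs $(f_t,e^{-t\psi}\sigma'_t)$ then join $(f_0,\operatorname{Jac}f_0)$ to $(f_1,\operatorname{Jac}f_1)$.

Surjectivity and injectivity thus follow from the cases $P=\text{point}$ and $P=[0,1]$ of this claim:

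> *If $(f_t,\sigma_t)_{t\in P}$ is a family of pairs with $\sigma_t=\operatorname{Jac}f_t$ for $t\in\partial P$, then there is a family of totally real immersions $g_t$, with $g_t=f_t$ for $t\in\partial P$, such that $(g_t,\operatorname{Jac}g_t)$ is homotopic to $(f_t,\sigma_t)$.*

Put $B=(C\times P)\cup(\Sigma\times\partial P)$. By Lemma 2, it suffices to arrange (a) and (b) by a deformation that is fixed for $t\in\partial P$.

**Step 2: condition (a).** Let $p\in C$. The real-linear maps $T_p\Sigma\to T_{f_t(p)}M$ with Jacobian $\sigma_t(p)$ form a bundle over $P$. Its fibre is $SL_2(\mathbb C)$, which is connected. So it has a smooth section $L_t$ with $L_t=d_pf_t$ for $t\in\partial P$.

Take coordinates $x$ centred at $p$ and a trivialization of $f^*TM$ near $\{p\}\times P$. Set
$$\xi(x,t)=\rho(x)\,(L_t-d_pf_t)\,x,$$
where $\rho$ is a cutoff function with small support, equal to 1 near $p$. Replace $f$ by $\exp_f\xi$. This fixes $f$ and $\sigma$ on $B$ and makes $d_pf_t=L_t$. After doing so for each $p\in C$, we have $u=1$ on $B$, which gives (a).

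**Step 3: condition (b).** This is general position: the vanishing of $df$ on $\ker d\phi$ amounts to four equations, while $\dim(\Sigma\times P)\le3$.

In detail, by (a) there is an open neighbourhood $U$ of $B$ on whose closure $df$ is injective. This persists under $C^1$-small perturbations. Let $Q$ be the compact complement of $U$. Choose vector fields $\xi_1,\dots,\xi_k$ along $f$, vanishing near $B$, whose covariant derivatives along $\ker d\phi$ span $f^*TM$ over $\mathbb R$ at each point of $Q$. For $y\in\mathbb R^k$, put $f^y=\exp_f\sum y_j\xi_j$.

Near $Q\times\{0\}$, the four equations $df^y|_{\ker d\phi}=0$ in $(x,t,y)$ are independent. They therefore define a manifold of dimension at most $3+k-4<k$, whose projection to $\mathbb R^k$ has measure zero. For small $y$ outside this projection, $f^y$ satisfies (b). It still satisfies (a), because $f^y=f$ near $B$.

This proves Theorem 1. ∎

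## 4. Simply connected targets

Suppose that $M$ is simply connected, and orient $\Sigma$ if it is orientable. Put $A=H_2(M;\mathbb Z)=\pi_2M$. Regard $c_1=c_1(M)$ as a homomorphism $A\to\mathbb Z$, with kernel $A_0$. Define $q\ge0$ by $2c_1(A)=q\mathbb Z$, and put $\mathbb Z_q=\mathbb Z/q\mathbb Z$. (Our $q=0$ is written $q=\infty$ in [DJ].)

The bundle $E$ is the circle bundle of $K^{\otimes2}$. So for a suitably oriented fibre $S$, the boundary map $\pi_2(E,S)=A\to\pi_1S=\mathbb Z$ is $2c_1$. Hence
$$\pi_1E=\mathbb Z_q,\qquad\pi_2E=A_0.$$

A map $\Theta:\Sigma\to E$ has an *index* $\mathbf i=\Theta_*\in\operatorname{Hom}(H_1(\Sigma;\mathbb Z),\mathbb Z_q)$ and a *degree* $\mathbf d=(\pi\circ\Theta)_*[\Sigma]$. The degree lies in $A$ if $\Sigma$ is oriented, and in $H_2(M;\mathbb Z_2)=A/2A$ otherwise. The index and degree of a totally real immersion $f$ are those of $\Theta_f$.

For nonorientable $\Sigma$, let $\tau\in H_1(\Sigma;\mathbb Z)$ be the element of order 2, and let $\bar c_1:A/2A\to\mathbb Z_q$ be induced by $c_1$.

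**Theorem 3** ([DJ, Theorem 2.2]). *Index and degree give a bijection from the set of equivalence classes of totally real immersions $\Sigma\to M$ onto the set of all $(\mathbf i,\mathbf d)$ such that $\mathbf i\bmod2=w_1(\Sigma)$ and*
$$c_1(\mathbf d)=0\quad(\Sigma\text{ oriented}),\qquad\quad \bar c_1(\mathbf d)=\mathbf i(\tau)\quad(\Sigma\text{ nonorientable}).\tag{3}$$

*Proof.* Since $\lambda|_S$ is the Möbius bundle, (1) reads $\mathbf i\bmod2=w_1(\Sigma)$. By Theorem 1, it suffices to show that the homotopy classes of all maps $\Sigma\to E$ correspond bijectively to the solutions of (3).

*The image.* Build $\Sigma$ from a wedge of circles $x_1,\dots,x_k$ and one 2-cell. The attaching word is a product of commutators, or else $x_1^2\cdots x_k^2$, in which case $\tau=\sum x_j$.

As $\pi_1S\to\pi_1E$ is onto, any $\Theta$ can be deformed to map the circles into $S$, with some winding numbers $n_j$. The 2-cell then defines an element $a\in\pi_2(E,S)=A$. Its boundary $2c_1(a)$ is the winding number of the attaching word. Thus $c_1(a)=0$ in the oriented case, and $c_1(a)=\sum n_j$ otherwise. Conversely, any $n_j$ and $a$ satisfying this relation come from a map, since loops in $S$ with equal winding numbers are homotopic.

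Here $\mathbf i(x_j)=n_j\bmod q$, and $\mathbf d$ is $a$ or $a\bmod 2A$. So (3) holds. Conversely, given a solution of (3), choose lifts $n_j$ and $a$. In the nonorientable case, add a multiple of $q$ to $n_1$ to obtain $c_1(a)=\sum n_j$. Thus every solution of (3) occurs.

*Injectivity.* The group $A/A_0$ embeds in $\mathbb Z$ and so is free. Hence there is a retraction $r\in\operatorname{Hom}(A,A_0)=H^2(M;A_0)$. The identity of $\pi_1E$ and the class $\pi^*r$ define a map
$$E\to K(\mathbb Z_q,1)\times K(A_0,2)$$
to a product of Eilenberg–MacLane spaces. It is bijective on $\pi_1$ and $\pi_2$, and onto on $\pi_3$. By Whitehead's theorem [S, §7.6], such a map induces a bijection on homotopy classes of maps from any 2-complex.

So $[\Theta]$ is determined by $\mathbf i$ and by $(\pi\circ\Theta)^*r\in H^2(\Sigma;A_0)$. This group is $A_0$ or $A_0/2A_0$, and the class is $r(a)$ or $r(a)\bmod 2A_0$. In both cases it depends only on $\mathbf d$. ∎

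The same argument, applied to $M\to K(A,2)$, gives the classical fact that maps $\Sigma\to M$ of equal degree are homotopic.

**Comparison with the wording of [DJ].** In the oriented case the conditions are identical. In the nonorientable case, [DJ] has two conditions in place of (3):

- $w_2(M)(\mathbf d)=\chi(\Sigma)\bmod2$;
- if $\chi(\Sigma)$ is even and $q$ is a positive multiple of 4, then $\mathbf i(\tau)=0$ exactly when $\mathbf d$ lifts to $A_0$.

Given $\mathbf i\bmod2=w_1(\Sigma)$, these are equivalent to (3). Indeed, $\bar c_1(\mathbf d)$ and $\mathbf i(\tau)$ both lie in $\{0,q/2\}$, and their reductions mod 2 are $w_2(M)(\mathbf d)$ and $k\equiv\chi(\Sigma)$. If $q/2$ is odd, (3) is therefore the first condition. If $q/2$ is even, both reductions vanish automatically. Then (3) is vacuous for $q=0$. For $q>0$ it is the second condition, because $\bar c_1(a\bmod 2A)=0$ exactly when $a-2b\in A_0$ for some $b\in A$.

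## 5. Embeddings

Let $M$ again be arbitrary. Call $x\in\Sigma$ a *Lagrangian point* of an immersion $f$ if $df(T_x\Sigma)$ is orthogonal to $i\,df(T_x\Sigma)$.

**Lemma 4.** *In Lemma 2, suppose that $P$ is a point, $f$ is an embedding, and $B$ contains all Lagrangian points of $f$. Then, for large $N$, the map $g$ is an embedding isotopic to $f$.*

*Proof.* Let $x\in\operatorname{supp}s$, and let $\Pi$ be the orthogonal projection of $T_{f(x)}M$ onto $\mathbb C\,df(X)$. Then $\Pi$ kills $\mathbb Cv(x)$. Also $\Pi\circ d_xf$ is invertible, because $x$ is not Lagrangian.

Use a chart to identify a neighbourhood of $f(x)$ with an open set in $T_{f(x)}M$. By (2), on a small disc around $x$ and for all large $N$, the differential $d(\Pi\circ g)$ is as close as we please to $\Pi\circ d_xf$. So $g$ embeds a neighbourhood of $x$ that does not depend on $N$. The same holds off $\operatorname{supp}s$, where $g=f$.

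By compactness there is an $\varepsilon>0$ such that, for all large $N$, $g$ separates distinct points at distance less than $\varepsilon$. It separates the remaining pairs because $g\to f$ uniformly. The argument applies uniformly with $s$ replaced by $rs$, $0\le r\le1$, which gives the isotopy. ∎

A local orientation of $\Sigma$ and the orientation of $M$ orient the normal bundle of any monomorphism $T\Sigma\to f^*TM$. The *normal Euler number* is therefore an integer, even if $\Sigma$ is nonorientable.

The next result is a known consequence of the h-principle for totally real embeddings [G, §2.4.5], [EM, §19.4]. Without control of $\sigma$, see [EH, F]. The idea of dividing a rotation of tangent planes into small steps comes from Gromov's theory of directed embeddings.

**Proposition 5.** *Let $(f,\sigma)$ be a pair in which $f$ is an embedding with normal Euler number $-\chi(\Sigma)$. Then $f$ is isotopic to a totally real embedding $g$ such that $(g,\operatorname{Jac}g)$ is homotopic to $(f,\sigma)$.*

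*Proof.* We first rotate the almost complex structure $J$ so that $f$ becomes totally real, and then rotate it back in small steps.

*The rotation.* Give $\Sigma$ the induced metric and normalize $|\sigma|=1$. The isometric maps $T_x\Sigma\to T_{f(x)}M$ with Jacobian $\sigma(x)$ send orthonormal bases to unitary bases. They form a bundle over $\Sigma$ with fibre $SU(2)=S^3$, which therefore has a section $F$. The normal bundle of $F$ is $iF(T\Sigma)$. Its Euler number is $-\chi(\Sigma)$, since $(e_1,e_2,ie_1,ie_2)$ is negatively oriented for a complex basis $e_1,e_2$.

Both $F$ and $df$ are sections of the bundle of all isometric maps, whose fibre $V=SO(4)/SO(2)$ is simply connected. After a homotopy they agree outside a disc, and they then differ by an element of $\pi_2V$. The boundary map $\pi_2V\to\pi_1SO(2)=\mathbb Z$ sends this element, up to sign, to the difference of the normal Euler numbers, which is zero. That map is injective because $\pi_2SO(4)=0$. So $F$ is homotopic to $df$.

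Lift this homotopy to sections $R_t$ of $SO(TM)$ along $f(\Sigma)$, with $R_0\circ df=F$ and $R_1=I$. Using a tubular neighbourhood and cutting off the parameter $t$, extend $R_t$ over $M$ so that $R_1=I$ and all $R_t$ equal $I$ outside a compact set.

For a section $R$ of $SO(TM)$, the structure $J_R=R^{-1}JR$ is compatible with the metric, and $R$ identifies its determinant bundle with $K$. The corresponding Jacobian is
$$\operatorname{Jac}_Rf(X\wedge Y)=R\,df(X)\wedge R\,df(Y).$$
We have $\operatorname{Jac}_{R_0}f=\sigma$. After subdividing $[0,1]$, it therefore suffices to prove the following step.

*The step. If $\|R-R'\|\le\frac14$ and $h$ is an embedding with $\sigma'=\operatorname{Jac}_Rh$ nowhere zero, then $h$ is isotopic to a $J_{R'}$-totally real embedding $g$ with $(g,\operatorname{Jac}_{R'}g)$ homotopic to $(h,\sigma')$.*

Work with $J_{R'}$ and the pair $(h,\sigma')$, so that $\operatorname{Jac}_{R'}h=u\sigma'$. Let $Z$ be the set of Lagrangian points. In the metric induced by $h$, we have $|\operatorname{Jac}_{R'}h-\sigma'|\le\frac12$ everywhere, and $|\operatorname{Jac}_{R'}h|=1$ on $Z$. So on $Z$ we have $|1-1/u|\le\frac12$, and hence $|\arg u|\le\pi/6$. Thus $Z\subset G$.

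We may assume that $G\neq\emptyset$. This is automatic if $Z\ne\emptyset$. If $Z=\emptyset$, perturb $h$ slightly so that $u\not\equiv0$, keeping $Z$ empty, and multiply $\sigma'$ by a constant so that $u=1$ somewhere.

A diffeomorphism of $\Sigma$ moves any given finite set into $G$, so we can choose $\phi$ with $C\subset G$. Condition (b) holds because $h$ is an immersion. Now apply Lemmas 2 and 4 with $B=C\cup Z$. ∎

**Theorem 6** ([DJ, Theorem 2.17]). *Let $M$ be $\mathbb C^2$, $\mathbb{CP}^1\times\mathbb{CP}^1$, or $\mathbb{CP}^2$ blown up at $m$ distinct points, $0\le m\le8$. If $m=8$, assume that $\Sigma$ is orientable. Let $(\mathbf i,\mathbf d)$ satisfy the conditions of Theorem 3. Suppose also that*

- *$\mathbf d\cdot\mathbf d=-\chi(\Sigma)$, if $\Sigma$ is oriented;*
- *$a\cdot a\equiv\chi(\Sigma)\pmod4$ for an integral lift $a$ of $\mathbf d$, if $\Sigma$ is nonorientable.*

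*Then $(\mathbf i,\mathbf d)$ is the index and degree of a totally real embedding $\Sigma\to M$.*

*Proof.* Some pair $(f,\sigma)$ has index $\mathbf i$ and degree $\mathbf d$, and maps of equal degree are homotopic. By Proposition 5, it suffices to find a *smooth* embedding of degree $\mathbf d$ with normal Euler number $-\chi(\Sigma)$. We use the fact that disjoint embedded oriented spheres can be joined by tubes to give an embedded sphere representing the sum of their classes.

*Nonorientable case.* Write $\chi(\Sigma)=2-k$, with $k\ge1$. The class $\mathbf d$ is represented by an embedded sphere with self-intersection $n$, where $-6\le n\le4$:

- In $\mathbb C^2$, take any sphere.
- In $\mathbb{CP}^1\times\mathbb{CP}^1$, take a small sphere, a factor, or the diagonal.
- In the remaining cases, join a line or a conic to $r\le7$ exceptional spheres, so that $n=1-r$ or $n=4-r$.

There are embeddings $\mathbb{RP}^2\subset\mathbb R^4$ with normal Euler numbers $2$ and $-2$ (Whitney; see [M]). Take the connected sum of our sphere with $j$ of the first kind and $k-j$ of the second. This embeds $\Sigma$ with degree $\mathbf d$ and normal Euler number $n-2k+4j$, which equals $k-2$ when $j=(3k-2-n)/4$. This $j$ is an integer because $n\equiv a\cdot a\equiv2-k\pmod4$. The bounds on $n$ give $-1<j<k+1$, as required.

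*Oriented case.* The normal Euler number of an embedding of degree $\mathbf d$ is $\mathbf d\cdot\mathbf d$, so any such embedding will do. For compact $M$ in the list, the intersection form has exactly one positive square and $c_1^2>0$. So in all cases the form is negative definite on $A_0$. Hence either $\mathbf d=0$ and $\Sigma$ is a torus, which we embed in a ball, or $\mathbf d\cdot\mathbf d=-2$ and $\Sigma$ is a sphere.

In $\mathbb{CP}^1\times\mathbb{CP}^1$, the second possibility means $\mathbf d=\pm(1,-1)$, which is represented by the antidiagonal.

In a blow-up, write $\pm\mathbf d=bH-\sum b_jE_j$ with $b\ge0$, where $H$ is the class of a line and the $E_j$ are the exceptional classes. Then
$$\sum b_j=3b,\qquad\sum b_j^2=b^2+2,\qquad\text{so}\quad\sum b_j(b_j-1)=(b-1)(b-2).$$
The Cauchy–Schwarz inequality gives $9b^2\le8(b^2+2)$, so $b\le4$. Equality would force $b_j=3/2$, so $b\le3$.

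If $b\le2$, these equations give $|b_j|\le1$ for all $j$. Join suitably oriented exceptional spheres to a small sphere, a line or a conic.

If $b=3$, exactly one $b_j$ lies in $\{-1,2\}$, and the others lie in $\{0,1\}$. Since their sum is 9, that one equals 2. Take an irreducible cubic that has a node at the corresponding blown-up point and misses the other blown-up points. Its proper transform is an embedded sphere of class $3H-2E_j$. Join it to the remaining exceptional spheres, suitably oriented. ∎
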